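\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Lem}{Lemma}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{ThmDef}[Lem]{Theorem/Definition}
\newtheorem{Cor}[Lem]{Corollary}

\newcommand{\dP}{\mathbb P}
\newcommand{\dC}{\mathbb C}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dZ}{\mathbb Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Latt\`es Maps and Surfaces with Many Singularities]
{Latt\`es Maps and Surfaces with\\ Many $A_2$-, $A_3$- and $A_4$-Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14J17, 14J70}
\keywords{many singularities, many cusps, Latt\`es maps, complex reflection groups}

\begin{abstract}
We construct surfaces of arbitrarily large degree $d$ in $\dP^3(\dC)$ with
about $\frac16d^3$ singularities of type $A_3$, with about $\frac18d^3$
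singularities of type $A_4$, and with about $\frac{529}{2304}d^3$ cusps.
The construction of Labs gives the coefficients $\frac{11}{72}$,
$\frac7{60}$ and $\frac29$. Our surfaces have only rational double points,
and asymptotically they reach at least $90\%$ of Miyaoka's bound.

For $A_3$ and $A_4$ we replace Chmutov's folding polynomials by Latt\`es
maps of complex crystallographic reflection groups. For cusps we use the
symmetric cube of a rational function with five critical values.
\end{abstract}

\maketitle

\section{Introduction}

A surface singularity has type $A_j$ if it is given by $x^{j+1}+y^2+z^2=0$ in
suitable local coordinates. For no fixed $j$ is it known, even asymptotically,
how many such points a surface of large degree $d$ in $\dP^3:=\dP^3(\dC)$ can
carry. Let $c_j$ be the upper limit, for $d\to\infty$, of this number divided
by $d^3$, where we admit only surfaces all of whose singularities are rational
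double points. Miyaoka's inequality \cite{Miy} gives
$c_j\le\frac{2(j+1)}{3j(j+2)}$.

Chmutov \cite{Chm} found surfaces with many nodes by adding a folding
polynomial in $x,y$ to a Chebyshev polynomial in $z$. Labs \cite{Labs} took
instead a Belyi polynomial in $z$ with degenerate critical points, and obtained
\begin{equation}\label{eqLabs}
 c_j\ \ge\ \frac{3j+2}{6j(j+1)}.
\end{equation}
Escudero \cite{Esc1,Esc2,Esc3} has since improved the count of Labs in many
degrees. His surfaces are also given in separated variables, and for fixed $j$
they have the same coefficient of $d^3$. We know of no larger coefficient in
the literature.

In this article we prove (corollaries \ref{corA2}, \ref{corA3} and
\ref{corA4}):
\begin{equation}\label{eqMain}
 c_2\ \ge\ \frac{529}{2304},\qquad c_3\ \ge\ \frac16,\qquad c_4\ \ge\ \frac18 .
\end{equation}
Table \ref{tabMain} compares these values with the earlier ones. For $j=3$,
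more than half of the gap between (\ref{eqLabs}) and Miyaoka's bound is closed.
We do not determine any $c_j$, and we claim nothing for $j=1$ or $j\ge5$.

\begin{table}[htbp]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc|l}
$j$ & Labs & this article & Miyaoka & degrees of our surfaces\\ \hline
$2$ & $\frac29\approx0.2222$ & $\frac{529}{2304}\approx0.2296$
    & $\frac14=0.2500$ & $2m^2$, \ $m\equiv1 \bmod 6$\\
$3$ & $\frac{11}{72}\approx0.1528$ & $\frac16\approx0.1667$
    & $\frac8{45}\approx0.1778$ & $3m^2$, \ $m\equiv1 \bmod 9$\\
$4$ & $\frac7{60}\approx0.1167$ & $\frac18=0.1250$
    & $\frac5{36}\approx0.1389$ & $4m^2$, \ $m\equiv1 \bmod 8$
\end{tabular}
\medskip
\caption{Lower and upper bounds for $c_j$.}\label{tabMain}
\end{table}

In the degrees listed, the error term is $O(d^2)$. If reducible surfaces are
admitted, adding general planes gives the same coefficients in every degree,
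with error term $O(d^{5/2})$.

Section \ref{secIdea} explains the idea and its sources. Section \ref{secAdapt}
reduces the cases $j=3,4$ to finding one polynomial of low degree for each.
These two polynomials are given in sections \ref{secA3} and \ref{secA4}.
Section \ref{secA2} treats cusps, and section \ref{secUpper} returns to the
upper bound.

\section{The Idea of Pulling Back}\label{secIdea}

If a surface touches the branch locus of a finite map, its preimage is singular
over the point of contact. This way of producing singularities is due to
B.~Segre \cite{Seg} and Gallarati; see the appendix of \cite{Labs}, and
\cite{Hir,CPS} for plane curves. The surfaces of Chmutov and Labs fit the same
pattern. They are preimages of planes under the product of a folding map of
$\dC^2$ and a polynomial in one variable.

A folding map is induced by a power map of a torus, modulo a Weyl group. We
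shall use a \emph{Latt\`es map} instead, that is, a map induced by an isogeny
of an abelian variety modulo a finite group (see \cite{Mil} for dimension one).
The linear parts of our groups are the complex reflection groups $G(3,3,3)$ and
$G(4,4,3)$. That such quotients are weighted projective spaces was conjectured
by Bernstein and Schwarzman \cite{BS} and proved by Rains \cite{Rains}. Their
description as abelian covers of $\Sym^3\dP^1=\dP^3$, which we use below, can
also be found in \cite{Rains}. For cusps we use the self-map of $\Sym^3\dP^1$
induced by a rational function, known in complex dynamics from Ueda's work
\cite{Ueda}. In each case the task is to find a surface of low degree with a
great deal of contact with the branch locus.

The following standard facts will control the singularities that we do not
count.

\begin{Lem}\label{lemQuot} \
\begin{enumerate}
\item Two-dimensional quotient singularities are preserved by taking quotients
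by finite groups, and by passing to finite normal covers which are \'etale
outside the singular point. A quotient singularity on a hypersurface in a
smooth threefold is a rational double point or a smooth point.
\item Let $S$ be a surface with quotient singularities, and let $B$ be a reduced
curve in its smooth locus having only simple singularities. Let
$\pi\colon D\to S$ be finite and surjective with $D$ normal. Assume that $\pi$
has ramification index $2$ along every curve over $B$, and index $1$ along
every other curve. Then $D$ has only quotient singularities.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is classical; see \cite[Chapters 4 and 5]{KM}. In (2) we have
$K_D=\pi^*(K_S+\frac12B)$. By \cite[Proposition 5.20]{KM}, $D$ is log terminal
if and only if $(S,\frac12B)$ is Kawamata log terminal. The same proposition,
applied to local double covers branched along $B$, shows that the latter holds.
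Log terminal surface singularities are quotient singularities
\cite[Proposition 4.18]{KM}.
\end{proof}

\section{Adaptation to Complex Reflection Groups}\label{secAdapt}

Let $(r_1,r_2,r_3)$ be $(3,3,3)$ or $(4,4,2)$, and put $r:=r_1$ and
$w_\nu:=r/r_\nu$. Fix distinct numbers $a_1,a_2,a_3\in\dC$. We regard
polynomials in $x$ as binary forms, so that a nonzero element of
$\dC[x]_{\le n}$ has $n$ roots in $\dP^1$. Define
\begin{align*}
Y&:=\{(u,\varphi)\in\dC^3\times\dC[x]_{\le3}:\ \varphi\ne0,\
      \varphi(a_\nu)=u_\nu^{r_\nu}\text{ for all }\nu\}/\dC^*,\\
E&:=\{(p,\ell)\in\dC^3\times\dC[x]_{\le1}:\ \ell\ne0,\
      \ell(a_\nu)=p_\nu^{r_\nu}\text{ for all }\nu\}/\dC^*,
\end{align*}
where $u_\nu,p_\nu$ have weight $w_\nu$ and $\varphi,\ell$ have weight $r$.
Taking $u$ and the coefficient of $x^3$ in $\varphi$ as coordinates, we see that
$Y=\dP(w_1,w_2,w_3,r)$. This is $\dP(1,1,1,3)$ or $\dP(1,1,2,4)$. The curve $E$
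is smooth of genus one: after scaling, it is $p_1^3+p_2^3=p_3^3$ or
$p_1^4+p_2^4=p_3^2$.

Taking the roots of $\varphi$ and $\ell$ gives maps $Y\to\Sym^3\dP^1$ and
$E\to\dP^1$. Both are Galois with group
$M:=(\mu_{r_1}\times\mu_{r_2}\times\mu_{r_3})/\mu_r$, of order $9$ or $8$. The
second is branched only over the $a_\nu$. Multiplication gives a finite map
\[
\pi\colon E^3\to Y,\qquad
\bigl((p,\ell),(p',\ell'),(p'',\ell'')\bigr)\mapsto
\bigl((p_\nu p'_\nu p''_\nu)_\nu,\ \ell\ell'\ell''\bigr).
\]
Let $G$ be the group generated by the permutations of the three factors and the
triples in $M^3$ with product $1$.

\begin{Lem}\label{lemY} \
\begin{enumerate}
\item The map $\pi$ identifies $Y$ with $E^3/G$.
\item If $\varphi$ has three distinct roots, at most one of which is among the
$a_\nu$, then $\pi$ is \'etale over $(u,\varphi)$.
\item Suppose that $\varphi$ has a root of multiplicity exactly two, different
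from the $a_\nu$. Near $(u,\varphi)$ and this root, write the cubic as a unit
times $(x-s)^2-\Delta$, where $s,\Delta$ are functions on $Y$. Then $\pi$ is
locally the double cover $\xi^2=\Delta$. (If the root is $\infty$, use $1/x$.)
\item For a suitable origin on $E$ and all $m\equiv1\bmod|M|$, the
multiplication $[m]$ on $E^3$ commutes with $G$.
\end{enumerate}
\end{Lem}

\begin{proof}
The map $\pi$ is $G$-invariant and has degree $6|M|^3/|M|=|G|$. As $Y$ is
normal, (1) follows. The group $M$ acts freely on $E$ away from the fibres over
the $a_\nu$, and a triple with product $1$ is trivial if two of its entries are.
So the stabilizers are trivial in (2). In (3) the stabilizer has order two and
exchanges the two nearby roots $x_1,x_2$, which are part of a coordinate system
on $E^3$. Take $\xi=(x_1-x_2)/2$.

The group $M$ is generated by its translations and one element with a fixed
point. With this point as origin, all elements of $M$ have the form
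$e\mapsto\zeta e+t$ with $|M|\,t=0$. This proves (4).
\end{proof}

Let $S:=\dP(w_1,w_2,w_3)$. This is a plane, or a quadric cone with vertex
$(0:0:1)$. Consider a polynomial $\Phi(x;u)$, cubic in $x$ and weighted
homogeneous of degree $r$ in $u$, with
\begin{equation}\label{eqPowers}
\Phi(a_\nu;u)=u_\nu^{r_\nu},\qquad\nu=1,2,3 .
\end{equation}
Nonzero constant factors in (\ref{eqPowers}) can be removed by scaling the
$u_\nu$. The map $u\mapsto(u,\Phi(\,\cdot\,;u))$ embeds $S$ in $Y$ as a Cartier
divisor of degree $r$. We write $T\subset\dP^1\times S$ for the surface
$\Phi=0$, and $T_x\subset S$ for its fibre over $x\in\dP^1$.

\begin{Def}\label{defAdm}
We call $\Phi$ {\bf $(j,k)$-admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] Away from the vertex, the fibres $T_x$ with $x\ne a_1,a_2,a_3$ have
$k$ singular points altogether. At each of them, $T$ has an $A_j$-singularity
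and $\Phi_{xx}\ne0$.
\item[(b)] On the curve $u_\nu=0$, the form $\Phi_x(a_\nu;u)$ has only simple
zeros. If $r_\nu>2$, then $a_\nu$ is not a triple root of $\Phi(\,\cdot\,;u)$
for any $u\in S$.
\item[(c)] In the case $(4,4,2)$, the cubic $\Phi(x;0,0,1)$ has three distinct
roots.
\end{enumerate}
\end{Def}

\begin{Lem}\label{lemD}
If $\Phi$ is $(j,k)$-admissible, then $D:=\pi^*S\subset E^3$ is a normal
surface with only quotient singularities. At least $k|G|/2$ of them have type
$A_j$.
\end{Lem}

\begin{proof}
Only finitely many $u\in S$ give a triple root. Indeed, along a curve of such
points the root would be nonconstant, because $S\to\Sym^3\dP^1$ is finite. It
would then take the value $a_1$, contrary to (b). Again by (b), only finitely
many $u$ give a multiple root at some $a_\nu$.

At every other point with a multiple root, lemma \ref{lemY}(3) shows that the
germs of $D$ and of $T$ are both given by $\xi^2=\Delta|_S$. By (a), this yields
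$k|G|/2$ points of type $A_j$ on $D$, and smooth points otherwise. Together with
lemma \ref{lemY}(2), it follows that $D$ has finitely many singular points, so
$D$ is normal. It also follows that the curve $B\subset S$ defined by the
discriminant of $\Phi(\,\cdot\,;u)$ is reduced, and that $D\to S$ is ramified as
in lemma \ref{lemQuot}(2). By (c), $B$ misses the vertex.

It remains to see that $B$ has simple singularities. Over the $k$ points in (a)
it has type $A_j$. At any other point of $B$, let $x_0$ be the multiple root and
expand $\Phi=\phi_0+\phi_1\xi+\phi_2\xi^2+\phi_3\xi^3$ in an affine coordinate
$\xi$ centred at $x_0$. The equation of $B$ is
\[
\phi_1^2\phi_2^2-4\phi_0\phi_2^3-4\phi_1^3\phi_3
 +18\phi_0\phi_1\phi_2\phi_3-27\phi_0^2\phi_3^2=0 .
\]
If $x_0\ne a_1,a_2,a_3$, then $d\phi_0\ne0$ by (a), so $B$ has multiplicity at
most two. If $x_0=a_\nu$, then $\phi_0=u_\nu^{r_\nu}$, and $u_\nu,\phi_1$ are
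local coordinates by (b). For a double root, $B$ again has multiplicity two. For
a triple root we have $r_\nu=2$. Give $\phi_1$ and $u_\nu$ the weights $\frac13$
and $\frac14$. The terms of lowest weight are then nonzero multiples of
$\phi_1^3$ and $u_\nu^4$, so $B$ has type $E_6$. Reduced double points are
simple, and lemma \ref{lemQuot}(2) applies.
\end{proof}

\begin{Prop}\label{propMain}
Let $\Phi$ be $(j,k)$-admissible, and let $m\ge1$ with $m\equiv1\bmod|M|$. Then
there is a surface of degree $d=rm^2$ in $\dP^3$ with only rational double
points, of which at least
\[
\frac k{18}\,d^3-O(d^2)\quad\text{in the case }(3,3,3),\qquad
\frac k{16}\,d^3-O(d^2)\quad\text{in the case }(4,4,2)
\]
have type $A_j$.
\end{Prop}

\begin{proof}
The map $[m]$ induces a Latt\`es map $\psi\colon Y\to Y$ of degree $m^6$. Put
$S_m:=\psi^*S$. Since $S_m^3=m^6S^3$, this Cartier divisor has degree $rm^2$.
Its pull-back to $E^3$ is $D_m:=[m]^{-1}(D)$, which is \'etale over $D$. Hence
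$S_m=D_m/G$ is reduced and normal, with only quotient singularities.

The points of $E^3$ with nontrivial stabilizer lie on finitely many translates
of proper abelian subvarieties. A fibre of $[m]$ has at most $m^4$ points on
each of these. So all but $O(m^4)$ of the $k|G|m^6/2$ points of type $A_j$ which
lemma \ref{lemD} provides on $D_m$ lie in free orbits. Thus $S_m$ has at least
$km^6/2-O(m^4)$ singularities of type $A_j$ at smooth points of $Y$.

Let $Z$ be the finite set of singular points of $S_m$. As $S_m$ is Cartier, $Z$
contains all singular points of $Y$ on $S_m$. Choose general forms of degrees
$w_1,w_2,w_3,r$ in four variables. They define an equivariant map
$\hat g\colon\dC^4\setminus0\to\dC^4\setminus0$, and a finite map
$g\colon\dP^3\to Y$ of degree $w_3r$. The values of the forms at a point can be
varied freely. So by Sard's theorem, $\hat g$ is transversal to the smooth part
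of the cone over $S_m$ and to the $\dC^*$-orbits over $Z$. By equivariance,
$\hat g$ is then a local isomorphism over these orbits.

Consequently the surface $X:=g^*S_m$ of degree $rm^2$ is smooth outside
$g^{-1}(Z)$. Near a point of $g^{-1}(Z)$, the map $X\to S_m$ is \'etale outside
that point, and also at that point if its image is smooth on $Y$. By lemma
\ref{lemQuot}(1), $X$ has only rational double points. At least
$w_3rkm^6/2-O(m^4)=\frac{kw_3}{2r^2}d^3-O(d^2)$ of them have type $A_j$.
\end{proof}

\section{The Polynomial $\Phi^{(3)}$}\label{secA3}

In the case $(3,3,3)$ the fibres $T_x$ are plane cubics. Their discriminant
$\Disc(T_x)$ is a binary form of degree $36$ in $x$.

\begin{Lem}\label{lemDisc}
Suppose that $\Disc(T_x)$ is not identically zero.
\begin{enumerate}
\item Its order at $a_\nu$ is at least $8$. Equality holds if and only if
$\Phi_x(a_\nu;u)$ has three distinct zeros on the line $u_\nu=0$.
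\item Let $p$ be a node of $T_b$, so that $T$ has a local equation
$y^2+z^2+h(x)=0$ there. Then the order at $b$ is at least that of $h$. If
equality holds, $p$ is the only singular point of $T_b$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The discriminant has degree $12$, and a linear substitution multiplies it by
the twelfth power of the determinant. Apply this to
\[
\Phi(a_1+\tau^3;\tau u_1,u_2,u_3)
 =\tau^3\bigl(u_1^3+\Phi_x(a_1;0,u_2,u_3)+O(\tau)\bigr).
\]
We find that $\Disc(T_{a_1+\tau^3})$ is $\tau^{24}$ times the discriminant of
the bracket.

(2) In an affine chart, every cubic close to $\Phi(b;\cdot\,)$ has a unique
critical point near $p$. Its critical value $v$ is a holomorphic function of the
cubic, and the differential of $v$ is evaluation at $p$. So $v=0$ is a smooth
hypersurface and $\Disc=vv'$ with $v'$ holomorphic. This gives the inequality.
In the case of equality, $v'$ is a unit. If $p'$ were a second singular point,
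the linear space of cubics singular at $p'$ would then lie locally in $v=0$. All
these cubics would pass through $p$, which is false.
\end{proof}

Our polynomial has coefficients in the field $K:=\dQ(i,\theta)$, where
$\theta^3=3\theta+4$. Put $\delta:=i(\theta^2-2\theta-2)$. Then
$1,\theta,\delta$ is a basis of $K$ over $\dQ(i)$, and
\[
\theta^2=2+2\theta-i\delta,\qquad \theta\delta=-3i\theta-2\delta,\qquad
\delta^2=12-3\theta^2=6-6\theta+3i\delta .
\]
The other two roots of the cubic are $(-\theta\pm\delta)/2$. So $K$ is Galois
over $\dQ$ with group $\mathfrak S_3$, and its group over $\dQ(i)$ has a
generator $\sigma$ with
\[
\sigma^{\pm1}\theta=\tfrac12(-\theta\pm\delta),\qquad
\sigma^{\pm1}\delta=\tfrac12(-\delta\mp3\theta).
\]
For $t\in K$ we write $t_l:=\sigma^lt$, with $l\in\dZ/3$, and $\Tr$ denotes the
sum over $l$. We use the four elements
\begin{align*}
4P&:=(1-i)-(2+2i)\theta+(-3+i)\delta, &
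8R&:=(4-6i)-21\theta+(-7+8i)\delta,\\
4Q&:=(-6+2i)+(-5+i)\theta+(-1+i)\delta, &
8L&:=2+(-1+2i)\theta+3\delta .
\end{align*}
The multiplication rules give
\begin{equation}\label{eqPQR}
Q=\sigma P\cdot\sigma^{-1}P,\qquad PQ=2,\qquad R=\sigma P\cdot\sigma^{-1}Q .
\end{equation}
In particular $P_1P_2P_3=2$ and $R_l=2P_{l+1}/P_{l-1}$.

\begin{ThmDef}\label{thmA3}
Put $\lambda_l:=L_l/P_l$ and
\begin{align*}
C_0&:=\textstyle\sum v_l^3+6v_1v_2v_3, & C_1&:=3\textstyle\sum v_l^2v_{l+1},\\
C_2&:=3\textstyle\sum v_lv_{l+1}^2, &
C&:=3\textstyle\sum\lambda_lv_{l+1}^2v_{l+2}.
\end{align*}
After a linear change of the coordinates $v_1,v_2,v_3$, the polynomial
\[
\Phi^{(3)}:=C_1+xC_2+x^2C_0+(1-x^3)\,C
\]
is $(3,3)$-admissible for the triple $(3,3,3)$.
\end{ThmDef}

\begin{proof}
Write $\Phi=\Phi^{(3)}$ and $\omega=e^{2\pi i/3}$. For $a^3=1$ we have
$\Phi(a;v)=a^2(v_1+av_2+a^2v_3)^3$. These three linear forms are independent, so
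(\ref{eqPowers}) holds with $a_\nu=\omega^\nu$. Moreover
\begin{equation}\label{eqSym3}
\Phi(\omega^2x;v_1,\omega v_2,\omega^2v_3)=\omega\,\Phi(x;v).
\end{equation}
The fibre $T_0$ is $\sum(1+\lambda_l)v_{l+1}^2v_{l+2}=0$. It is smooth because
$P+L\ne0$. So lemma \ref{lemDisc} applies.

\emph{The singular point.} Let $p_l:=v_{l+1}/v_l$ and $\beta:=\sqrt[3]2$. Since
$P_1P_2P_3=\beta^3$ and $\Tr\theta=\Tr\delta=0$, the formulas
\[
x=\beta e^\tau,\qquad\beta p_l=P_l\,e^{y\theta_l+z\delta_l}
\]
define local coordinates $\tau,y,z$ at a point of $\dP^1\times\dP^2$. Dividing
$C_1,C_2,C_0,C$ by $3v_1v_2v_3$ gives $\sum p_l$, $\sum p_l^{-1}$,
$2+\frac13\sum p_{l+1}/p_{l-1}$ and $\sum\lambda_lp_l$, respectively. By
(\ref{eqPQR}),
\[
H:=\frac{4\beta\,\Phi}{9v_1v_2v_3}=U+e^\tau V+e^{2\tau}W+(1-2e^{3\tau})\Lambda,
\]
where
\begin{align*}
U&=\tfrac43\Tr\bigl(Pe^{y\theta+z\delta}\bigr), &
W&=\tfrac{16}3+\tfrac49\Tr\bigl(Re^{y\delta-3z\theta}\bigr),\\
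V&=\tfrac43\Tr\bigl(Qe^{-y\theta-z\delta}\bigr), &
\Lambda&=\tfrac43\Tr\bigl(Le^{y\theta+z\delta}\bigr).
\end{align*}
The traces of $\theta\delta$, $\theta^3\delta$ and $\theta\delta^3$ vanish, and
\[
\begin{array}{c|cccccccc}
t&\theta^2&\delta^2&\theta^3&\theta^2\delta&\theta\delta^2&\delta^3
 &\theta^4&\delta^4\\ \hline
\Tr t&6&18&12&-18i&-36&54i&18&162
\end{array}
\]
From these we read off the values and derivatives at the origin:
\[
\begin{array}{c|cccc}
 &U&V&W&\Lambda\\ \hline
1&1-i&-6+2i&6-i&1\\
\partial_y&-4-4i&10-2i&-7+8i&-1+2i\\
\partial_z&-18+6i&6-6i&21&9\\
\partial_y^2&8i&-26+14i&22-27i&-5i\\
\partial_y\partial_z&24&18+18i&-42-15i&-12+3i\\
\partial_z^2&12-36i&6-18i&-42+45i&12+15i\\
\partial_y^3&-8-16i&54-14i&-45+84i&1+6i
\end{array}
\]
At $\tau=0$ we have $H=U+V+W-\Lambda$, and
$\partial_\tau^nH=V+2^nW-2\cdot3^n\Lambda$ for $n\ge1$. Thus $H$ and its first
derivatives vanish at the origin, and its Hessian in $(\tau,y,z)$ is
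\[
\begin{pmatrix}-2i&2+2i&-6-6i\\ 2+2i&-4&12\\ -6-6i&12&-36-24i\end{pmatrix}.
\]
The upper left entry shows that $\Phi_{xx}\ne0$. The lower right $2\times2$
minor is $96i$, so $T_\beta$ has a node. The kernel is spanned by $(1-i,1,0)$,
and the third derivative of $H$ in this direction is
\[
(1-i)^3(-12-6i)+3(1-i)^2(-6i)+3(1-i)(18-10i)+48i=0 .
\]
So the function $h$ of lemma \ref{lemDisc}(2) has order at least $4$.

\emph{Counting zeros.} By (\ref{eqSym3}), the same holds over $\omega\beta$ and
$\omega^2\beta$. We have found $3\cdot8+3\cdot4=36$ zeros of $\Disc(T_x)$. Hence
there are no others, and equality holds in all six estimates. In particular $h$
has order exactly $4$, and the three points have type $A_3$. This proves (a) and
the first part of (b).

\emph{Triple roots.} By (\ref{eqSym3}) it is enough to exclude a triple root at
$x=1$. It would mean $\Phi=C(1-x)^3$ with $C\ne0$, that is, $C_1=0$ and
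$C_0=-C_2=3C$. Then $v_1+v_2+v_3=0$, so $C_0=9v_1v_2v_3$, and
\[
\textstyle\sum p_l=0,\qquad\sum p_l^{-1}=-3,\qquad\sum\lambda_lp_l=1 .
\]
The $p_l$ are therefore the roots of $p^3-3p-1$. They generate a cyclic cubic
extension of $\dQ$, which is not contained in $K$. So $K(p_1)/K$ is cyclic of
degree three and permutes the $p_l$ transitively. Taking the trace of the last
equation down to $K$ gives $0=3$, a contradiction.
\end{proof}

With proposition \ref{propMain} we obtain:

\begin{Cor}\label{corA3}
For $d=3m^2$ with $m\equiv1\bmod9$, there is a surface of degree $d$ in $\dP^3$
with only rational double points, of which at least $\frac16d^3-O(d^2)$ have
type $A_3$.\hfill$\Box$
\end{Cor}

\section{The Polynomial $\Phi^{(4)}$}\label{secA4}

In the case $(4,4,2)$ we can complete the square in $u_3$. The problem then
becomes one about a curve of bidegree $(3,4)$ in $\dP^1\times\dP^1$. Throughout
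this section, $b:=2+i$ and $\lambda:=1+i$. We fix $\rho$ with $\rho^2=b$ and put
$a_1:=2/\rho$, $a_2:=-2/\rho$.

\begin{Lem}\label{lemCurve}
There is a polynomial $\Omega(x;z_1,z_2)$, cubic in $x$ and homogeneous of
degree four in $z$, with the following properties.
\begin{enumerate}
\item $\Omega(a_1;z)=u_1^4$ and $\Omega(a_2;z)=u_2^4$ for independent linear
forms $u_1,u_2$.
\item The coefficient of $x^3$ is $\gamma^2$, for a quadratic form $\gamma$
prime to $u_1u_2$.
\item For $x=\pm b$ the quartic has one double root and two simple roots. At the
double root, the curve $\Omega=0$ has an $A_4$-singularity and
$\Omega_{xx}\ne0$.
\item The curve has no other singular points, and for
$x\ne a_1,a_2,\pm b,\infty$ the quartic has four distinct roots.
\end{enumerate}
\end{Lem}

\begin{proof}
We first give a curve with two cusps and two nodes. Put
\begin{align*}
n&:=\lambda-y^2, & \ell&:=(6+2i)y-3(\lambda+y^2),\\
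g&:=\lambda-\lambda y+y^2, & h&:=18\lambda y-(6+4i)(\lambda+y^2),
\end{align*}
and
\[
\Psi(x,y):=2(bx^2-4)(xg^2+nh)+(1+7i)\bigl(x(\ell^2+bn^2)+4\ell n\bigr).
\]
The curve $\Psi=0$ is invariant under $(x,y)\mapsto(-x,\lambda/y)$.

The discriminant of $\Psi$ with respect to $y$ is a binary form of degree $18$
in $x$. It is not zero. Indeed,
\[
\Psi(0,y)=4n\cdot\bigl((9-13i)(\lambda+y^2)+(-44+8i)y\bigr),
\]
and a multiple root would force the second factor to vanish at one of
$\pm\sqrt\lambda$. This is impossible, as $\lambda$ is not a square in $\dQ(i)$.

The order of the discriminant at a point is a sum of contributions from the
roots over that point. A root of multiplicity $e\ge2$ contributes at least
$e-1$, with equality exactly when the curve is smooth there. A double root
contributes $l+1$ exactly when the curve has type $A_l$ there. We now locate all
$18$ zeros.

The coefficient of $x^3$ is $2bg^2$, and $g$ has discriminant $-2b\ne0$. So the
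order at $\infty$ is at least $2$. Next, $\Psi(\pm2/\rho,y)$ is a nonzero
multiple of $(\ell\pm\rho n)^2$, and
\[
\ell\pm\rho n=-(3\pm\rho)\Bigl(y-\frac{3+i}{3\pm\rho}\Bigr)^2 .
\]
So the orders at $a_1$ and $a_2$ are at least $3$. Finally, expansion at $x=b$
gives
\begin{align*}
\Psi(b,y)&=(-50+100i)\,y^2(2y-3-i)^2,\\
\Psi_x(b,y)&=(6+8i)\,y(2y-3-i)\bigl((12+8i)y^2-(15+19i)y-6-2i\bigr).
\end{align*}
Thus the curve is singular at $(b,0)$ and at $(b,y_1)$, where $y_1:=(3+i)/2$. At
$(b,0)$ we have $\Psi_{xx}=8(2+i)$, $\Psi_{xy}=200i$ and
$\Psi_{yy}=-1000(2-i)$, so the Hessian is degenerate. The order at $b$ is
therefore at least $3+2=5$, and by symmetry so is the order at $-b$.

As $2+3+3+5+5=18$, all these estimates are equalities. The curve has cusps at
$(b,0)$ and $(-b,\infty)$, nodes at $(b,y_1)$ and $(-b,y_2)$ with
$y_2:=\lambda/y_1$, and no other singular points.

Now we perform elementary transformations at the two nodes. Writing
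$\Psi(x;\cdot\,,\cdot)$ for the binary quartic with $\Psi(x;y,1)=\Psi(x,y)$, set
\[
\Omega:=(x^2-b^2)^{-2}\,
\Psi\bigl(x;\ y_1(x+b)z_2-y_2(x-b)z_1,\ (x+b)z_2-(x-b)z_1\bigr).
\]
This is a polynomial because the nodes are double points, and it is cubic in
$x$. The substitution has determinant $(y_1-y_2)(x^2-b^2)$, with $y_1\ne y_2$.
It is an isomorphism over $x\ne\pm b$, which proves (4). The discriminant of a
binary quartic has degree $6$ and weight $12$, so it changes only by a nonzero
constant.

The quartic $\Omega(b;z)$ is $z_2^2$ times a quadratic form whose roots
correspond to the two tangents at the node $(b,y_1)$. These tangents are
distinct, and neither is the fibre $x=b$. So $z_2=0$ is the only multiple root,
and it is double. Since it contributes $5$, the singularity has type $A_4$.
Moreover $\Omega(x;1,0)=(x-b)^2(x+b)^{-2}\Psi(x,y_2)$ and $\Psi(b,y_2)\ne0$,
whence $\Omega_{xx}\ne0$. The same argument applies at $-b$, and (3) follows.

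The quartics $\Omega(\pm2/\rho;z)$ are fourth powers. Their roots $z_1/z_2$ are
$\zeta(\pm\rho)$, where
\[
\zeta(\rho)=-\frac{2+\rho^3}{2-\rho^3}\cdot\frac{1+\rho}{1-\rho}\cdot
\frac{3-\rho}2 .
\]
The product $\zeta(\rho)\zeta(-\rho)=(7-i)/4$ is not a square in $\dQ(i)$. So
the two roots are distinct, and each generates $\dQ(i,\sqrt b)$ over $\dQ(i)$.
This proves (1). The coefficient of $x^3$ in $\Omega$ is the square of a
quadratic form $\gamma$ whose roots, like those of $g$, are defined over
$\dQ(i,\sqrt{2b})$. This field does not contain $\sqrt b$, because neither $b$
nor $2$ is a square in $\dQ(i)$. This proves (2).
\end{proof}

\begin{ThmDef}\label{thmA4}
Let $q:=(x-a_1)(x-a_2)$. For general $a_3\in\dC$ and after scaling the $u_\nu$,
the polynomial
\[
\Phi^{(4)}:=q\cdot\bigl(u_3+(x-a_3)\gamma\bigr)^2-(x-a_3)\,\Omega
\]
is $(4,2)$-admissible for the triple $(4,4,2)$.
\end{ThmDef}

\begin{proof}
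Write $\Phi=\Phi^{(4)}$. The terms in $x^4$ cancel, and (\ref{eqPowers}) holds
up to nonzero constants. At the vertex, $\Phi=q$ has the roots $a_1,a_2,\infty$.
This is (c).

(a) For finite $x\ne a_1,a_2,a_3$, use $u_3+(x-a_3)\gamma$ as a coordinate in
place of $u_3$. The singular points of $T_x$ then correspond to the multiple
roots of $\Omega(x;\cdot\,)$. There are two, over $\pm b$, and $T$ has type
$A_4$ at both. There $\Phi_{xx}=2q\gamma^2-(x-a_3)\Omega_{xx}$, which is nonzero
for general $a_3$.

The fibre $T_\infty$ has an equation $2u_3\gamma+\kappa\gamma^2=\Omega_2$, where
$\kappa$ is a constant and $\Omega_2$ is the coefficient of $x^2$ in $\Omega$.
At a singular point other than the vertex we would have $\gamma=\Omega_2=0$. The
curve $\Omega=0$ would then be singular over $\infty$, contrary to lemma
\ref{lemCurve}(4).

(b) On $u_3=0$ we have $\Phi_x(a_3;u)=-\Omega(a_3;z)$, which has simple zeros.
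Now consider $a_1$; the case of $a_2$ is the same. For $u_1=0$, $u_2=1$, write
$\Omega=(x-a_1)\chi(x)$. By lemma \ref{lemCurve}, $\chi$ has degree exactly two
and vanishes neither at $a_1$ nor at $a_2$. With $l:=u_3+(x-a_3)\gamma$ we get
\[
\Phi/(x-a_1)=(x-a_2)\,l^2-(x-a_3)\chi .
\]
At $x=a_1$ this is a quadratic polynomial in $u_3$ with distinct roots, as
required.

If $a_1$ is a triple root, the right-hand side equals $c(x-a_1)^2$ with $c\ne0$.
Then $l/\sqrt c$ is a square root of the unit $(x-a_1)^2/(x-a_2)$ in
$\dC[x]/(\chi)$. There are only finitely many such square roots. Since $l$ has
degree at most one, this leaves finitely many possibilities for the polynomial
$l^2/c$, hence for $(x-a_3)\chi/c$, and hence for $a_3$. A general $a_3$ avoids
them.
\end{proof}

\begin{Cor}\label{corA4}
For $d=4m^2$ with $m\equiv1\bmod8$, there is a surface of degree $d$ in $\dP^3$
with only rational double points, of which at least $\frac18d^3-O(d^2)$ have
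type $A_4$.\hfill$\Box$
\end{Cor}

\section{Cusps via Riemann's Existence Theorem}\label{secA2}

A symmetric form of tridegree $(d,d,d)$ on $(\dP^1)^3$ is a form of degree $d$
on $\Sym^3\dP^1=\dP^3$. We start from
\[
F:=(1+3x^2)(1+3y^2)(1+3z^2)-32\,xyz\,(1+xyz),
\]
which has tridegree $(2,2,2)$. It belongs to the family of Markoff type studied,
for other reasons, in \cite{FLST}. Fix $\alpha,a,c$ with $\alpha^2=-\frac13$,
$a^2=\frac95$, $c^2=\frac43$, and put $\mathcal B:=\{\alpha,-\alpha,a,c,-c\}$.

\begin{Lem}\label{lemF}
The surface $F=0$ in $(\dP^1)^3$ has the following properties.
\begin{enumerate}
\item The singular points of the fibres $z=\pm\alpha$ are nodes at
$(x,y)=(0,0)$, $(0,\infty)$, $(\infty,0)$. The only singular point of the fibre
$z=a$ is a node at $(\infty,\infty)$. The fibres $z=\pm c$ and $z=\infty$ are
smooth.
\item The singular points of the surface are the four points
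$(\pm1,\pm1,\pm1)$ with $xyz=1$. They are cusps.
\item For $y,z\in\mathcal B$, the quadratic form $F(\,\cdot\,,y,z)$ has two
distinct roots unless $\{y,z\}=\{a,\pm c\}$. In that case it has one double root
$x$, with $x^2=\frac53$, and $F_yF_z\ne0$ there.
\item No point of $\mathcal B^3$ lies on the surface.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $F=(9-5z^2)x^2y^2+(1+3z^2)(1+3x^2+3y^2)-32xyz$. A quarter of its
discriminant with respect to $x$ is
\[
J(y,z)=256y^2z^2-\bigl((9-5z^2)y^2+3(1+3z^2)\bigr)(1+3y^2)(1+3z^2).
\]
In particular
\begin{gather*}
J(y,\pm\alpha)=-\tfrac{256}3y^2,\qquad J(y,a)=\tfrac{768}{25}(3y^2-4),\\
J(y,\pm c)=-35y^4+\tfrac{314}3y^2-75 .
\end{gather*}

(1) The fibres $z=\pm\alpha$ are $xy(1\pm\alpha xy)=0$. The fibre $z=a$ is the
closure of the smooth conic $3x^2+3y^2-5axy+1=0$, whose quadratic part is
nondegenerate. The fibres $z=\pm c$ are smooth because $J(y,\pm c)$ has four
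distinct roots. The same test applies to the fibre $z=\infty$, which is
$(9-5y^2)x^2+3(1+3y^2)=0$.

(2) By (1), a singular point has finite coordinates. It cannot lie on a fibre
$z=\pm\alpha$, since $F_z(0,0,\pm\alpha)\ne0$. By symmetry, both summands in the
definition of $F$ are nonzero there. With $s=xyz$, logarithmic differentiation
gives
\[
1+3x^2=1+3y^2=1+3z^2=2(1+s).
\]
Then $F=0$ reads $(1+s)^2=4s$, so $s=1$ and $x^2=y^2=z^2=1$. The four solutions
are permuted by sign changes preserving $F$. In logarithmic coordinates
$\xi_1,\xi_2,\xi_3$ at $(1,1,1)$, the surface is
\[
\log\frac{(1+3x^2)(1+3y^2)(1+3z^2)}{32s(1+s)}
=\frac18\Bigl(3\sum\xi_l^2-\bigl(\sum\xi_l\bigr)^2-\sum\xi_l^3\Bigr)
 +O(\xi^4)=0 .
\]
The quadratic part has rank two, and the cubic part does not vanish on its
kernel. So the point is a cusp.

(3) The first claim follows from the formulas for $J$, since
$J(\pm c,\pm c)=\frac73$. For $z=a$ and $y=\pm c$, the double root is $x=5ay/6$.
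At this point $F_x=0$, and the fibres $z=a$ and $y=\pm c$ are both smooth. Hence
$F_yF_z\ne0$.

(4) If $z=\pm\alpha$, we would need $s=-1$ and thus $x^2y^2=-3$. This does not
occur for $x,y\in\mathcal B$. If $x,y,z\in\{a,\pm c\}$, then $F=0$ would make
$s$ rational. But $s^2=(\frac95)^l(\frac43)^{3-l}$ is not a rational square for
any $l$.
\end{proof}

\begin{ThmDef}\label{thmf}
Let $N=m^2>1$ with $m\equiv1\bmod6$. There is a rational function $f_N$ of
degree $N$ whose critical points are exactly the following:
\begin{itemize}
\item $\frac13(N-1)$ points of ramification index $3$ over each of $\alpha$ and
$-\alpha$,
\item $\frac7{24}(N-1)$ points of index $3$ over $a$,
\item $\frac1{24}(N-1)$ points of index $2$ over each of $c$ and $-c$.
\end{itemize}
\end{ThmDef}

\begin{proof}
Multiplication by $m$ on $\dC/\dZ[\omega]$ induces a Latt\`es map of degree $N$
on the quotient by $\mu_3$, which is $\dP^1$. This is a Belyi map. Its dessin is
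given by permutations with $\sigma_1\sigma_2\sigma_3=1$ which generate a
transitive group, each of them a product of $(N-1)/3$ disjoint $3$-cycles.

Note that $24$ divides $N-1$. Choose $(N-1)/24$ of the cycles of $\sigma_3$ and
write each as a product of two transpositions. This gives
$\sigma_3=\sigma_3'\tau\tau'$, where $\sigma_3'$ consists of the remaining
cycles, and $\tau,\tau'$ consist of $(N-1)/24$ disjoint transpositions each. By
Riemann's existence theorem, $(\sigma_1,\sigma_2,\sigma_3',\tau,\tau')$ is the
monodromy of a connected cover of $\dP^1$ branched over
$\alpha,-\alpha,a,c,-c$. The total ramification is still $2N-2$, so the cover
has genus zero.
\end{proof}

\begin{Cor}\label{corA2}
For $d=2m^2$ with $m\equiv1\bmod6$, there is a surface of degree $d$ in $\dP^3$
with only rational double points, of which at least
$\frac{529}{2304}d^3-O(d^2)$ are cusps.
\end{Cor}

\begin{proof}
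Let $\tilde X\subset(\dP^1)^3$ be given by $F(f_N(x),f_N(y),f_N(z))=0$. A point
of $\tilde X$ is singular if and only if, in each variable, either $f_N$ is
ramified or the corresponding derivative of $F$ vanishes. We sort the singular
points by the number of variables in which $f_N$ is ramified. By lemma
\ref{lemF}(4) this number is at most two, and the other parts of that lemma give
a complete list. Up to $O(N^2)$, the counts are:
\begin{itemize}
\item \emph{No variable.} There are $4N^3$ points over the four cusps of $F=0$.
\item \emph{One variable.} The point lies over a node of a fibre, at a smooth
point of $F=0$, and the index is $3$. So it is a cusp. There are
$3\cdot(2\cdot3\cdot\frac13+\frac7{24})N^3=\frac{55}8N^3$ such points.
\item \emph{Two variables.} The indices are $2$ and $3$. By lemma \ref{lemF}(3),
the local equation is $\xi^2+\eta^2+\zeta^3=0$ up to terms of higher weight,
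again a cusp. There are
$6\cdot2\cdot\frac7{24}\cdot\frac1{24}N^3=\frac7{48}N^3$ such points.
\end{itemize}
So $\tilde X$ has $\frac{529}{48}N^3-O(N^2)$ cusps and no other singularities.

The cusps lie in a bounded number of products of three fibres of $f_N$. Hence
only $O(N^2)$ of them have two equal coordinates. The surface
$X:=\tilde X/\mathfrak S_3\subset\dP^3$ has degree $d=2N$, and by lemma
\ref{lemQuot}(1) it has only rational double points. At least
$\frac{529}{288}N^3-O(N^2)=\frac{529}{2304}d^3-O(d^2)$ of them are cusps.
\end{proof}

\section{Upper Bounds}\label{secUpper}

By Miyaoka's inequality \cite{Miy}, a surface of degree $d\ge4$ in $\dP^3$ with
only rational double points has at most
\[
\mathrm{Miy}_{A_j}(d)=\frac23\cdot\frac{j+1}{j(j+2)}\,d(d-1)^2
\]
singularities of type $A_j$. This applies to all the surfaces constructed above.

\begin{Cor}
For $j=2,3,4$, the surfaces of corollaries \ref{corA2}, \ref{corA3} and
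\ref{corA4} reach asymptotically at least the fractions
\[
\frac{529}{576}\approx0.918,\qquad\frac{15}{16}\approx0.938,\qquad
\frac9{10}
\]
of $\mathrm{Miy}_{A_j}(d)$, respectively.\hfill$\Box$
\end{Cor}

The corresponding fractions for (\ref{eqLabs}) are $\frac89$, $\frac{55}{64}$
and $\frac{21}{25}$. Whether Miyaoka's bound is asymptotically sharp for any of
$j=2,3,4$ is left open.

\end{document}
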